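# What lies beneath the logarithm?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The entanglement entropy of a free Fermi gas grows like an area times a logarithm. We derive rigorously the next term, which is proportional to the area itself, in every dimension, for every Rényi index, and for regions and Fermi seas of general shape. It is governed by the chords of the region and the chords of the Fermi sea.

&nbsp;

Among the exceptions to the area law, the most familiar is the gas of free fermions in its ground state [1]. Chandran, Laumann and Sorkin [2] accounted for it heuristically. They counted the modes that "straddle" the boundary of a region and treated each tangential momentum as a one-dimensional problem. In three dimensions they found $S\sim(A/\ell^2)\log(L/\ell)$, where $A$ is the boundary area, $L$ is some size of the region, and $\ell$ is roughly the interparticle spacing. The coefficient of this logarithm is known exactly. Its argument matters too, however, since doubling it changes $S$ by a whole area-law term. What, then, are $L$ and $\ell$?

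To pose the question precisely, take spinless fermions in $\mathbb R^d$ filling a bounded Fermi sea $\Gamma$, and a bounded region $B$ dilated by a large factor $L$. Let $P=1_{LB}(x)$ and $Q=1_\Gamma(D)$, with $D=-i\nabla$. The Rényi entropies are
$$S_\alpha=\operatorname{tr}h_\alpha(PQP),\qquad h_\alpha(t)=\frac{\log(t^\alpha+(1-t)^\alpha)}{1-\alpha},$$
and the limit $\alpha=1$ is the von Neumann entropy. Write $n$ for the outward normal at $x\in\partial B$, $m$ for that at $\xi\in\partial\Gamma$, and $\sigma$ for surface measure. Put
$$\mu=|n\cdot m|,\qquad \langle\!\langle F\rangle\!\rangle=\Big(\frac L{2\pi}\Big)^{d-1}\int_{\partial B}d\sigma(x)\int_{\partial\Gamma}d\sigma(\xi)\;\mu\,F(x,\xi).$$
The formula proposed by Gioev and Klich [3] and proved by Leschke, Sobolev and Spitzer [4] then reads
$$S_\alpha=\frac{1+\alpha}{24\alpha}\,\langle\!\langle1\rangle\!\rangle\log L+o(L^{d-1}\log L).\tag1$$

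Later work has carried asymptotics of this type to rougher sets, rougher functions and variable potentials [5,6], with the same remainder. The absence of further terms is noted in [7], and finding them is posed as a problem in [5]. As far as we know, the area term has been calculated only where the variables separate, notably for a ball with a spherical Fermi surface [8]. For general shapes there is Swingle's heuristic formula [9], which contains an undetermined cutoff. We will prove a general formula with nothing left undetermined.

Two definitions are needed. For a point $x$ on the boundary of a set, let $\varrho(x)$ be the largest radius, not exceeding 1, for which there are balls touching the boundary at $x$ from inside and from outside. Call a bounded open set with Lipschitz boundary *regular* if $\int\varrho^{-\beta}d\sigma<\infty$ for some $\beta\in(0,1]$. It need not be convex or connected.$^\star$

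> $^\star$ Domains with $C^2$ boundary are regular. So are polytopes and cylinders, for which $\varrho$ is comparable to the distance to the nearest edge. So is every convex body, since the part of its boundary where $\varrho<t$ has area $O(t)$ [10].

Next, suppose a line crosses the boundary at coordinates $k_1<\dots<k_N$, with $N$ even. The *chord* at the $i$th crossing is the length
$$\lambda_i=\prod_{j\ne i}|k_i-k_j|^{(-1)^{i-j+1}}.\tag2$$
For a convex set this is the ordinary chord. Let $\lambda_B$ be the chord of $B$ at $x$ in the direction $m$, and $\lambda_\Gamma$ the chord of $\Gamma$ at $\xi$ in the direction $n$. Our result is the following.

*If $B$ and $\Gamma$ are regular, then for every $d\ge1$ and every $\alpha>0$, as $L\to\infty$,*
$$S_\alpha=\Big\langle\!\!\Big\langle\,\frac{1+\alpha}{24\alpha}\,\log\big(L\,\mu\,\lambda_B\,\lambda_\Gamma\big)+\frac{\Upsilon_\alpha}4\,\Big\rangle\!\!\Big\rangle+o(L^{d-1}).\tag3$$
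*The integral converges absolutely, and with $\Psi$ the digamma function,*
$$\Upsilon_\alpha=-\frac2\pi\int_{-\infty}^\infty h_\alpha\Big(\frac1{1+e^{2\pi\varepsilon}}\Big)\operatorname{Re}\Psi(\tfrac12+i\varepsilon)\,d\varepsilon .$$

The number $\Upsilon_1\approx0.495$ is the constant found in one dimension by Jin and Korepin [11].

Before proving (3), let us see why it is plausible. As in [2], split the momentum as $\xi=p+kn$, with $p$ tangential and $k$ longitudinal. At fixed $p$ the occupied values of $k$ span a range $\lambda_\Gamma$, so the shortest straddling mode has depth $1/\lambda_\Gamma$. A particle on the Fermi surface moves along $m$ and leaves the region after a distance $L\lambda_B$, having reached a depth $L\mu\lambda_B$. The argument of the logarithm is the ratio of these two depths.

This picture also shows the difficulty. The short modes see a flat boundary but the whole Fermi sea, while the long modes see a flat Fermi surface but the whole region. No single one-dimensional reduction covers both. We will therefore first show that widely separated scales contribute additively, with an error smaller than the area. We can then flatten whichever surface is appropriate in each range of scales, and solve the resulting one-dimensional problems.

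It is convenient to work with commutators. For functions $u$ and $a$ with values in $[0,1]$, put
$$C(u,a)=i[u(x),a(D)],\qquad E(u,a)=\operatorname{tr}G(C(u,a)).$$
We usually drop the arguments $x$ and $D$. The operator $C$ is self-adjoint, with norm at most $1/2$.

Fix $q\in(0,1)$. We let $G$ be any even continuous real function on $[-\frac12,\frac12]$ which vanishes at 0, is $C^2$ elsewhere, and satisfies
$$c^{1-q}|G'(c)|+c^{2-q}|G''(c)|\to0\qquad(c\downarrow0).$$
With the supremum of this expression as the norm $\|G\|$, these functions form a Banach space. Even polynomials without constant term are dense in it, as one sees by cutting $G$ off near 0 and approximating in $C^2$. The quantity $E$ is unchanged by translating $u$ or $a$, by $u\to1-u$ or $a\to1-a$, by reciprocal rescalings of $x$ and $\xi$, and by interchanging $u$ and $a$.

Each eigenvalue $t\in(0,1)$ of $PQP$ gives two eigenvalues of $i[P,Q]$ of modulus $\sqrt{t(1-t)}$, and there are no other nonzero ones. Hence $S_\alpha=E(1_{LB},1_\Gamma)$ when $G(\sqrt{t(1-t)})=h_\alpha(t)/2$. This $G$ is admissible if $q<2\alpha$. (It is smooth at $c=1/2$ because $h_\alpha$ is even about $t=1/2$.) We will show for every admissible $G$ that
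$$E(1_{LB},1_\Gamma)=\langle\!\langle\,\kappa_1\log(L\mu\lambda_B\lambda_\Gamma)+\kappa_0\,\rangle\!\rangle+o(L^{d-1}),\tag4$$
where
$$\kappa_1=\frac1\pi\int G\Big(\frac1{2\cosh\pi\varepsilon}\Big)d\varepsilon,\qquad \kappa_0=-\frac1\pi\int G\Big(\frac1{2\cosh\pi\varepsilon}\Big)\operatorname{Re}\Psi(\tfrac12+i\varepsilon)\,d\varepsilon.\tag5$$
This contains (3), since $\int h_\alpha(1/(1+e^{2\pi\varepsilon}))\,d\varepsilon=\pi(1+\alpha)/(12\alpha)$.

Below, $\lesssim$ hides constants that depend only on $d,q,G,B,\Gamma$ and fixed smoothing functions. The letter $\delta$ denotes a positive exponent which may change from line to line. We measure operators by $\|X\|_q^q=\operatorname{tr}|X|^q$, which is subadditive, and by the Hilbert–Schmidt norm $\|X\|_2$. Hölder's inequality links the two:
$$\|X\|_q^q\le\big(\|X\|_{q/2}^{q/2}\big)^{1-q/(4-q)}\,\big(\|X\|_2^2\big)^{q/(4-q)}.\tag6$$
Moreover, for self-adjoint $X,Y$ of norm at most $1/2$ and finite $\|\cdot\|_q$,
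$$|\operatorname{tr}G(X)-\operatorname{tr}G(Y)|\le \mathrm{const}_q\,\|G\|\,\|X-Y\|_q^q.\tag7$$
This follows from Rotfel'd's inequality [12], which says that $\operatorname{tr}f(|X+Y|)\le\operatorname{tr}f(|X|)+\operatorname{tr}f(|Y|)$ for concave nondecreasing $f$ with $f(0)=0$. Indeed $G$ is the difference of $G+Mc^q$ and $Mc^q$, with $M=\|G\|/(q(1-q))$. Both are such functions, if we continue them as constants beyond $c=1/2$.

Mode counting enters through two estimates of a standard kind [13], valid for every $q\in(0,1)$. *If $u$ and $a$ are bounded by 1 and supported respectively in $M_1$ cubes of side $s$ and $M_2$ cubes of side $1/s$, then*
$$\|u\,a\|_q^q\lesssim M_1M_2.\tag{8a}$$
*If only their gradients are so supported, but their $j$th derivatives are $O(s^{-j})$ and $O(s^j)$ for all $j$, then*
$$\|[u,a]\|_q^q\lesssim M_1M_2.\tag{8b}$$

To see this, rescale to $s=1$. Consider a kernel on a pair of unit cubes, with sufficiently many derivatives bounded by $\epsilon$ nearby. Its Fourier series expands it in rank-one operators and shows that $\|\cdot\|_q^q\lesssim\epsilon^q$. Applied to $e^{ix\cdot\xi}$, after translating each pair of cubes to the origin, this gives (8a).

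For (8b), write $u(y)-u(y')=(y-y')\cdot V(y,y')$, where $V$ is the average of $\nabla u$ over the segment from $y$ to $y'$. The factor $y-y'$ turns $a$ into $i\nabla a$, which we split into $O(M_2)$ smooth bumps. Up to conjugation by a plane wave, each bump contributes $V$ times a Schwartz function of $y-y'$. Now $V$ vanishes unless the segment meets $\operatorname{supp}\nabla u$. So this kernel and its derivatives decay faster than any power of $|y-y'|$ and of $\operatorname{dist}(y,\operatorname{supp}\nabla u)$. Summing over pairs of unit cubes gives $O(M_1)$ per bump.

To single out a range of scales, fix a smooth radial $\varphi\ge0$ of integral 1, supported in the unit ball, and let $\varphi_s=s^{-d}\varphi(\cdot/s)$. For a spatial region $\Omega$ put
$$u_s=1_\Omega*\varphi_s,\qquad a_s=1_\Gamma*\varphi_{1/s},\qquad u_0=1_\Omega,\qquad a_\infty=1_\Gamma.$$
Loosely speaking, $C(u_r,a_R)$ retains the straddling modes with depths between $r$ and $R$. For a halfspace $z>0$ we have $u_s=\Theta(z/s)$, where $\Theta$ rises smoothly from 0 to 1 on $[-1,1]$ and $\Theta(-z)=1-\Theta(z)$. We read $\Theta(z/0)$ as the sharp step $\theta(z)$.

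We say that $\Omega$ and $\Gamma$ have *covering constants* $b,g$ at scale $s$ if $b\,s^{1-d}$ cubes of side $s$ cover the $s$-neighborhood of $\partial\Omega$, and $g\,s^{d-1}$ cubes of side $1/s$ cover the $1/s$-neighborhood of $\partial\Gamma$. The product $M_1M_2=bg$ is then independent of $s$. For $\Omega=LB$ and $1\le s\le L$ we have $b\lesssim L^{d-1}$ and $g\lesssim1$.

Each octave of scales therefore costs $O(bg)$. Indeed, for $r\le s\le s'\le2s$,
$$[u_r,a_{s'}-a_s]=[u_r-u_s,\,a_{s'}-a_s]+[u_s,\,a_{s'}-a_s],$$
and (8a) and (8b) apply to the two terms. We start the octaves at $s=r$, using (8b). When $r=0$ we start at $s=1$, treating $u_0-u_1$ by (8a) and $u_1$ by (8b). If $R=\infty$ we stop at $s=L$ and apply (8a) to $u_r(a_\infty-a_L)$. For all the pairs $(r,R)$ used below, this gives the first of the rough bounds
$$\|C(u_r,a_R)\|_q^q\lesssim L^{d-1}\log L,\qquad \int_{n^\perp}\!dp\;\big\|C\big(\Theta(z/r),a_R(p+kn)\big)\big\|_q^q\lesssim\log L.\tag9$$
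The second concerns one-dimensional operators and $R\le L$. It follows in the same way, because the number of intervals of length $1/s$ needed on the line $p+\mathbb Rn$ has integral $O(1)$ over $p$.

We come now to the central step, which says that changes at short scales and changes at long scales affect $E$ independently. *Let $\Omega$ and $\Gamma$, not necessarily bounded, have covering constants $b,g$ at all scales in $[r,R]$, where $R\ge3r$. Let $u,u'$ equal $1_\Omega$ outside the $r$-neighborhood of $\partial\Omega$, and let $a,a'$ equal $1_\Gamma$ outside the $1/R$-neighborhood of $\partial\Gamma$. If the four commutators have finite $\|\cdot\|_q$, then*
$$|E(u,a)-E(u',a)-E(u,a')+E(u',a')|\le bg\;\omega(R/r).\tag{10}$$
*Here $\omega$ tends to zero at infinity and does not depend on the sets or on the four functions.* Notice that the right side contains no logarithm.

For the proof, let $\chi_t$ be the indicator of the $t$-neighborhood of $\partial\Omega$, and let $\bar\chi_t=1-\chi_t$. We claim that long modes hardly notice a thin layer, and that short modes hardly leave a thick one. Precisely, for $s,t\in[r,R]$,
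$$\|\chi_t\,[u,a-a_s]\|_q^q\lesssim bg\,(t/s)^\delta\quad\text{if }t\le3s,\tag{11a}$$
$$\|[u,a_s]\,\bar\chi_t\|_q^q\lesssim bg\,(s/t)^\delta\quad\text{if }t\ge3s.\tag{11b}$$
By (6), it suffices in each case to prove the bound $bg$ for every $q$, together with a decaying Hilbert–Schmidt bound.

Since $\chi_t$ commutes with $u$, (11a) reduces to estimating $\chi_t(a-a_s)$. The bound $bg$ is (8a), and $\|\chi_t(a-a_s)\|_2^2\lesssim(bt)(g/s)$.

For (11b), let $f=\chi_{2s}*\varphi_s$, which equals 1 where $u\ne u_s$ and satisfies $f\bar\chi_t=0$. Then
$$[u,a_s]\bar\chi_t=[u_s,a_s]\bar\chi_t+(u-u_s)[f,a_s]\bar\chi_t,$$
and (8b) gives the bound $bg$. Suppose next that $y$ lies outside the $t$-neighborhood and $u(y+\zeta)\ne u(y)$. Then $|\zeta|\ge t/2$, and the segment from $y$ to $y+\zeta$ meets one of the $bs^{1-d}$ cubes. Such $y$ fill a volume $O(b|\zeta|)$. With $K_s$ the convolution kernel of $a_s(D)$, it follows that
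$$\|[u,a_s]\bar\chi_t\|_2^2\lesssim b\int_{|\zeta|\ge t/2}|\zeta|\,|K_s|^2d\zeta\lesssim\frac bt\int|\nabla a_s|^2d\xi\lesssim bg\,\frac st .$$
This proves (11).

Now let $X$ be any of the four commutators in (10). For $3r\le t\le t'\le R$ we have three facts.

(i) $\|\chi_tX\bar\chi_{t'}\|_q^q\lesssim bg\,(t/t')^\delta$. This is (11) with $s=\sqrt{tt'}/3$.

(ii) Replacing $a$ by $a'$ changes $\chi_tX$ by an operator with $\|\cdot\|_q^q\lesssim bg\,(t/R)^\delta$. This is (11a) with $s=R$.

(iii) Replacing $u$ by $u'$ does not change $\bar\chi_tX\bar\chi_t$ at all.

Call the alternating sum in (10) $\Delta(G)$. Replace each $X$ by $\chi_tX\chi_t+\bar\chi_tX\bar\chi_t$, and replace $a'$ by $a$ in the first block. The alternating sum then vanishes identically, by (iii). By (i), (ii) and (7), therefore, $|\Delta(G)|\le\mathrm{const}\cdot bg\,\|G\|$, with a constant independent of $G$. Since polynomials are dense, it remains only to prove (10) for $G=c^j$.

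Choose a geometric progression $3r=t_{-j}\le\dots\le t_{j+1}=R$, and write $\chi^l$ for $\chi_{t_l}$. By (i), up to errors of trace norm $O(bg\,(r/R)^\delta)$, with constants and $\delta$ depending on $j$,
$$\chi^0X^j\approx\chi^0X\chi^1X\cdots\chi^{j-1}X,\qquad \bar\chi^0X^j\approx\bar\chi^0X\bar\chi^{-1}X\cdots X\bar\chi^{-j}.$$
By (ii), the first product is unaffected by $a\to a'$, to the same accuracy. By (iii), the second is unaffected by $u\to u'$. Both therefore cancel from $\Delta$, and (10) is proved.

Let us apply it to $\Omega=LB$. Write $E[r,R]=E(u_r,a_R)$, and take
$$r_1=L^{0.4},\qquad R_1=L^{0.45},\qquad r_2=L^{0.55},\qquad R_2=L^{0.6}.$$
Using (10) once on $[r_1,R_1]$ and once on $[r_2,R_2]$, we obtain
$$E[0,\infty]=E[0,R_1]-E[r_1,R_1]+E[r_1,R_2]-E[r_2,R_2]+E[r_2,\infty]+o(L^{d-1}).\tag{12}$$
Because $L/r_2=R_1$, the symmetries of $E$ turn the last term into the first, with $B$ and $\Gamma$ interchanged. So only the first four terms need attention.

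*For these four pairs $(r,R)$, the boundary may be treated as flat:*
$$E[r,R]=\int_{\partial(LB)}d\sigma(x)\int_{n^\perp}\frac{dp}{(2\pi)^{d-1}}\,E\big(\Theta(z/r),\,a_R(p+kn)\big)+o(L^{d-1}).\tag{13}$$

We prove this with patches of width $w=RL^{1/30}$. They are much wider than the modes, yet nearly flat, since in all four cases $w^2/L\le(1+r)L^{-1/30}$.

First cut $G$ off smoothly for $|c|<c_0=(\log L)^{-4/q}$. This changes $G$ by $O(c_0^{q/2}|c|^{q/2})$. By (9) with $q/2$ in place of $q$, it changes each side of (13) by $o(L^{d-1})$. We may thus assume that $G(c)=cF(c)$, where the Lipschitz constant of $F$ is at most a power of $\log L$. All the remaining errors will gain a power of $L$, so such factors are harmless.

Let $C=C(u_r,a_R)$ and $K=K_R$. Comparing $a_R$ with $a_s$ shows that $\int_{|\zeta|>s}|K|^2\lesssim1/s$ for $1\le s\le R$. Together with $\int|\nabla a_R|^2\lesssim R$, this gives
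$$\int(1+|\zeta|)\,|K|^2\lesssim\log L,\qquad\int|\zeta|^2|K|^2\lesssim R.\tag{14}$$
Also $|\nabla u_r|\le\sigma*\varphi_r$. Integrating along segments gives, for continuous $f\ge0$,
$$\int f(y)\,|u_r(y+\zeta)-u_r(y)|^2dy\le|\zeta|\int d\sigma(x)\sup_{|y-x|\le|\zeta|+r}f(y).\tag{15}$$
In particular $\|C\|_2^2\lesssim L^{d-1}\log L$.

Choose a smooth real radial $\psi$, supported in the unit ball, whose square integrates to 1 over a hyperplane through the origin. For $x\in\partial(LB)$ put
$$\psi_x(y)=w^{(1-d)/2}\psi((y-x)/w),\qquad J(y)=\int\psi_x(y)^2\,d\sigma(x).$$
The boundary being Lipschitz, $J\lesssim1$ and $|\nabla J|\lesssim1/w$.

We need $J$ to be close to 1 on most of the boundary. Within distance $3w$ of $x$, the region and its tangent halfspace differ only in a slab of thickness $O(w^2/L\varrho)$, where $\varrho$ is evaluated at $x/L$. The divergence theorem, applied to both sets, therefore gives
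$$\int\psi_x(x')^2\;n\cdot n'\;d\sigma(x')=1+O(\min(1,w/L\varrho)).$$
The inner ball at $x$ and the outer ball at $x'$ are disjoint, whence $1-n\cdot n'\le2w/(L\min(\varrho,\varrho'))$ for $|x-x'|\le w$. Since $\min(1,t)\le t^\beta$, regularity yields $\int|1-J|\,d\sigma\lesssim L^{d-1}(w/L)^\beta$. Then (14) and (15) give
$$\|(1-J)C\|_2^2\lesssim L^{d-1}\big((w/L)^\beta+R/w\big)\log L.$$
In terms of the Hilbert–Schmidt inner product, we conclude that
$$E[r,R]=\langle C,F(C)\rangle=\int d\sigma(x)\,\langle C\psi_x,\,F(C)\psi_x\rangle+o(L^{d-1}).\tag{16}$$

Let $C_x$ be the analog of $C$ for the tangent halfspace at $x$, and let
$$Y_x=C\psi_x-\psi_xC_x=[C,\psi_x]+\psi_x(C-C_x).$$
We claim that $\int\|Y_x\|_2^2\,d\sigma\lesssim L^{d-1-\delta}$. Since $\int|\psi_x(y+\zeta)-\psi_x(y)|^2d\sigma(x)\lesssim|\zeta|/w$, the first term contributes $O(L^{d-1}R/w)$ by (14) and (15). For the second, let $v$ be the difference of the two smoothed indicators, so that
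$$\|\psi_x(C-C_x)\|_2^2=\int d\zeta\,|K(\zeta)|^2\int\psi_x(y)^2\,|v(y+\zeta)-v(y)|^2dy.$$
For $|\zeta|>w$ the inner integral is $O(w)$, hence $O(|\zeta|^2/w)$. For $|\zeta|\le w$ it is $O(|\zeta|)$ by (15). It is also $O(\min(1,|\zeta|/r)\,w^2/L\varrho)$, by the thickness of the slab and the smoothness of $\varphi_r$. Since $\min(1,|\zeta|/r)\le(1+|\zeta|)/(1+r)$, the smaller of these two bounds is at most a constant times $(1+|\zeta|)(L^{-1/30}/\varrho)^\beta$. The claim now follows from (14) and regularity.

For bounded self-adjoint $X,X'$ and bounded $W$, one has [14]
$$\|F(X)W-WF(X')\|_2\le\operatorname{Lip}(F)\,\|XW-WX'\|_2.$$
By this and the Cauchy–Schwarz inequality, we may replace the integrand in (16) by $\langle\psi_xC_x,\psi_xF(C_x)\rangle$.

Now $C_x$ conserves tangential momentum. Up to sign, it acts at momentum $p$ as $C_p=C(\Theta(z/r),a_R(p+kn))$. By Plancherel's theorem the new integrand equals $(2\pi)^{1-d}\int dp\,\langle J_0C_p,F(C_p)\rangle$, where $J_0(z)$ is the integral of $\psi_x^2$ over the plane at height $z$. This function is bounded and equals $1+O(|z|/w)$. So (14) and the one-dimensional form of (15) give $\int dp\,\|(1-J_0)C_p\|_2^2\lesssim(R/w)\log L$. We may therefore replace $J_0$ by 1, and (13) follows.

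We are left with problems in one dimension, and (10) solves these as well. The simplest is $e(s)=E(\Theta(z),\Theta(sk))$. Taking $\Omega$ and $\Gamma$ to be half-lines, we have for all $t,t'\ge1$
$$|e(tt's)-e(ts)-e(t's)+e(s)|\lesssim\omega(s).$$
Hence $e(ts)-e(s)$ converges as $s\to\infty$, uniformly in $t\ge1$. The limit is locally bounded and turns products of $t$'s into sums, so it is a multiple of $\log t$. The uniformity is then Cauchy's criterion for
$$e(s)=\kappa_1\log s+e_0+o(1).\tag{17}$$
For now this defines $\kappa_1$. We will verify (5) at the end.

Next take $k_1<\dots<k_N$ in an interval of fixed length, with $N$ even and all gaps at least $\eta$, where $\eta\le1$. Then $N\lesssim1/\eta$. Pairing successive factors of (2) on each side of $k_i$ shows that
$$\min_{j\ne i}|k_i-k_j|^2\lesssim\lambda_i\lesssim1.\tag{18}$$
Consider a Fermi sea whose edges are smoothed by different amounts,
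$$\tilde a(k)=\sum_i(-1)^{i-1}\Theta(s_i(k-k_i)),\qquad s_*=\min_i s_i.$$
*Uniformly in all the data, we have*
$$E(\Theta(z/r),\tilde a)=\sum_i\big[\kappa_1\log(s_i/r)+e_0+o(1)\big]\quad\text{as }r\eta\to\infty,\ s_*/r\to\infty,\tag{19a}$$
$$E(\theta,\tilde a)=\sum_i\big[\kappa_1\log(s_i\lambda_i)+e_1+o(1)\big]\quad\text{as }s_*\eta^2\to\infty,\tag{19b}$$
*where $e_1$ depends only on $G$ and $\Theta$.*

In (19a) the commutator is a sum of $N$ terms. Apply (11b), with position and momentum interchanged, to the $i$th of them. It shows that this term differs from its compression to $|k-k_i|<\eta/2$ by $O((r\eta)^{-\delta})$ in $\|\cdot\|_q^q$. The compressions act on orthogonal subspaces, so (7) and (17) give (19a).

For (19b), apply (10) with $u=\theta$, $u'=\Theta(z/r)$, $r=\sqrt{s_*/\eta}$ and $bg\lesssim N$. Together with (19a), it shows that
$$E(\theta,\tilde a)-\kappa_1\sum_i\log s_i$$
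changes by only $N\,o(1)$ when the $s_i$ are replaced by any other values $\gtrsim s_*$. For the single interval, $\bar a_s(k)=\Theta(sk)-\Theta(s(k-1))$, this is again Cauchy's criterion. It defines $e_1$ through
$$E(\theta,\bar a_s)=2(\kappa_1\log s+e_1)+o(1).$$
In general, it lets us assume that $s_i=s/\lambda_i$, with $s$ the original $s_*$.

The point of this choice is that it can be mapped onto the single interval. Let
$$T(k)=\Big(1-\prod_{j=1}^{N/2}\frac{k-k_{2j}}{k-k_{2j-1}}\Big)^{-1}.$$
For $\operatorname{Im}k>0$, the argument of the product is the total angle subtended by the intervals $(k_{2j-1},k_{2j})$, which lies in $(0,\pi)$. So $T$ is a rational map of degree $N/2$ which preserves the upper half-plane, and $T^{-1}((0,1))$ is the union of these intervals.

A Cayley transformation turns $T$ into a Blaschke product, and turns $\theta$ or $1-\theta$ into the projection onto the Hardy space $H^2$ of the circle. Let $f_1,\dots,f_{N/2}$ be an orthonormal basis of $H^2\ominus TH^2$. The functions $f_lT^j$, $j\in\mathbb Z$, form an orthonormal basis of $L^2$, and those with $j\ge0$ span $H^2$. In this basis $C(\theta,\bar a_s\circ T)$ consists of $N/2$ copies of $C(\theta,\bar a_s)$. Thus
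$$E(\theta,\bar a_s\circ T)=N\big(\kappa_1\log s+e_1+o(1)\big).$$

It remains to compare $\bar a_s\circ T$ with $\tilde a$. From (2) and (18), for complex $|t|\le3$,
$$s\,\big(T(k_i+\lambda_it/s)-T(k_i)\big)=t+O(1/s\eta^2).$$
In each real window $|t|\le2$, the two functions therefore differ by a bump whose $t$-derivatives of every order are $O(1/s\eta^2)$. Outside the windows they agree, since $T$ has degree $N/2$ and so comes within $1/s$ of 0 or 1 nowhere else. By (8) and the scale invariance of $\theta$, each bump contributes $o(1)$ to $\|\cdot\|_q^q$. With (7), this proves (19b).

We must now integrate over $p$, and here the lines that graze the Fermi surface require care. The estimates that follow are uniform in $n$. The area formula says that
$$\int_{n^\perp}dp\sum_{\text{crossings}}f=\int_{\partial\Gamma}\mu f\,d\sigma.\tag{20}$$
Almost every line $p+\mathbb Rn$ meets $\partial\Gamma$ in a finite even number $N(p)$ of points $k_i$, at each of which $\tau_i=\varrho_i\mu_i>0$. The touching balls keep all other crossings at least $2\tau_i$ away from $k_i$, so that $\sum\tau_i\lesssim1$. Jensen's inequality, (20) and regularity now give
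$$\int N^{1+\beta}dp\lesssim\int\sum_i\tau_i^{-\beta}\,dp\lesssim1.\tag{21}$$
By (18), $|\log\mu_i|+|\log\lambda_i|\lesssim1+|\log\tau_i|$. This, with its counterpart for $B$, proves the absolute convergence asserted in (3).

Take $\eta=L^{-1/100}$, and call a line *good* if all its $\tau_i\ge\eta$. By (21) the bad lines have measure $O(\eta^\beta)$, and by Hölder's inequality
$$\int_{\rm bad}\sum_i(1+|\log\tau_i|)\,dp\lesssim L^{-\delta}.\tag{22}$$
On a good line let $\tilde a_p$ be the function $\tilde a$ with $s_i=R\mu_i$. On a bad line let $\tilde a_p=0$. We will show that $v_p(k)=a_R(p+kn)-\tilde a_p(k)$ can be neglected.

On a good line, consider the window $|k-k_i|\le1/R\mu_i$. The part of $\Gamma$ that affects it differs from a halfspace only in a slab of thickness $O(R^{-2}\eta^{-3})$. Hence $|v_p'|\lesssim\eta^{-3}$ there, and the variation of $v_p$ across the window is $O(\eta^{-4}/R)$. In particular, $a_R$ varies by at least $1-O(\eta^{-4}/R)$ in each window. But the total variation available is only
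$$\int|n\cdot\nabla a_R|\,d\xi\le\int_{\partial\Gamma}\mu\,d\sigma=\int N\,dp.$$
By (22), the windows on good lines use up all but $O(L^{-\delta})$ of it. Since $\tilde a_p$ is locally constant outside them, the total variation of $v_p$ satisfies $\int\mathrm{TV}(v_p)\,dp\lesssim L^{-\delta}$.

The function $v_p$ is bounded by 1, has slope $O(R)$, and is supported in an interval of fixed length. Therefore
$$\|[\Theta(z/r),v_p]\|_2^2\lesssim\iint\frac{|v_p(k+t)-v_p(k)|^2}{t^2}\,dk\,dt\lesssim\mathrm{TV}(v_p)\log R,$$
because the $k$-integral of the numerator is $O(\mathrm{TV}(v_p)\min(Rt^2,|t|,1))$.

Summing over octaves, one edge at a time, also gives $\|[\Theta(z/r),\tilde a_p]\|_q^q\lesssim N\log L$. (When $r=0$, group the edges in consecutive pairs at the starting scale $s=1$.) Combining these bounds with (9), (6) and Hölder's inequality in $p$, we find that $\int\|[\Theta(z/r),v_p]\|_q^q\,dp\to0$.

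By (7), we may thus replace $a_R$ by $\tilde a_p$ in (13). The hypotheses of (19) hold on the good lines for all four pairs $(r,R)$. Its errors integrate to $o(1)$, since $\int N\,dp\lesssim1$. Restoring the bad lines by (22), and using (20), we get
$$E[0,R_1]=\langle\!\langle\kappa_1\log(R_1\mu\lambda_\Gamma)+e_1\rangle\!\rangle+o(L^{d-1}),$$
$$E[r,R]=\langle\!\langle\kappa_1\log(R\mu/r)+e_0\rangle\!\rangle+o(L^{d-1})\qquad(r>0).$$
Interchanging $B$ and $\Gamma$ in the first formula gives
$$E[r_2,\infty]=\langle\!\langle\kappa_1\log(L\mu\lambda_B/r_2)+e_1\rangle\!\rangle+o(L^{d-1}).$$
When these are inserted into (12), all four auxiliary scales cancel. What remains is (4), with $\kappa_0=2e_1-e_0$.

Only the values (5) are still missing. The whole argument applies in $d=1$, where $\sigma$ counts endpoints and the choice $\varphi=\Theta'$ reproduces the same $\Theta$. For $B=\Gamma=(0,1)$ it gives $E=4(\kappa_1\log L+\kappa_0)+o(1)$. So $\kappa_1$ and $\kappa_0$ are pointwise limits of bounded linear functionals of $G$, and they are bounded by the Banach–Steinhaus theorem. It is therefore enough to check (5) for
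$$G_\nu(c)=\tfrac12\log(1+4c^2\sinh^2\pi\nu)$$
with $\nu$ small and real, since differentiation in $\sinh^2\pi\nu$ produces every even monomial.

For this pair of intervals, Basor and Widom [15] proved that
$$\log\det\big(1+(e^{2\pi\nu}-1)PQP\big)=\nu L+2\nu^2\log L+2\log|\mathsf G(1+i\nu)|^2+o(1),$$
where $\mathsf G$ is Barnes' function. The sum of the left sides for $\nu$ and $-\nu$ is $\operatorname{tr}G_\nu(i[P,Q])$. Hence, with $\gamma$ Euler's constant and $\zeta$ now Riemann's function,
$$\kappa_1=\nu^2,\qquad\kappa_0=\log|\mathsf G(1+i\nu)|^2=(1+\gamma)\nu^2-\sum_{j\ge2}\frac{(-1)^j\zeta(2j-1)}j\,\nu^{2j}.\tag{23}$$

To compare this with (5), note that $2G_\nu(1/(2\cosh\pi\varepsilon))$ is the second difference of $\log\cosh\pi\varepsilon$ with step $\nu$. Consequently
$$\int G_\nu\Big(\frac1{2\cosh\pi\varepsilon}\Big)\cos(\varepsilon t)\,d\varepsilon=\frac{\pi(1-\cos\nu t)}{t\sinh(t/2)}.$$
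Letting $t\to0$ confirms $\kappa_1$. Gauss's integral for $\Psi$ turns the second expression in (5) into
$$\int_0^\infty\Big(\frac{1-\cos\nu t}{2\sinh^2(t/2)}-\nu^2e^{-t}\Big)\frac{dt}t,$$
whose Taylor series in $\nu$ is the one in (23). This completes the proof of (4), (5) and (3).

We can now answer the question with which we began. For a spherical Fermi surface of radius $k_F$ we have $\lambda_\Gamma=2k_F\mu$, and in $d=3$ the $\mu$-weighted average of $\log\mu$ is $-1/2$. For any regular region $LB$ of area $A$, therefore,
$$S_1=\frac{k_F^2A}{24\pi}\,\log\frac{L_*}\ell+o(A),\qquad \ell=\frac{e^{1-3\Upsilon_1}}{2k_F}\approx\frac{0.308}{k_F}.$$
Here $L_*$ is the *geometric mean chord* of the region, defined by $\log L_*=\langle\!\langle\log L\lambda_B\rangle\!\rangle/\langle\!\langle1\rangle\!\rangle$. For a ball it is $e^{-1/2}$ times the diameter.

The authors of [2] also wondered, in connection with the scalar field, whether the entropy could be obtained by integrating some function of separation over pairs of points on opposite sides of the boundary. For the Fermi gas it can, up to an explicit local term. The choice $G=c^2/2$ in (4) gives the variance of the particle number, and (23) shows that then $\kappa_1=1/4\pi^2$ and $\kappa_0=(1+\gamma)/4\pi^2$.$^\dagger$ Comparing with (3), and writing $K_\infty$ for the kernel of $Q$, we find
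$$S_1=\frac{\pi^2}3\int_{LB}dy\int_{\mathbb R^d\setminus LB}dy'\,|K_\infty(y-y')|^2+\frac{3\Upsilon_1-1-\gamma}{12}\,\langle\!\langle1\rangle\!\rangle+o(L^{d-1}).$$
All the nonlocal dependence on shape resides in the pair integral. The relation obtained in [8] for spheres thus holds for all regular regions and Fermi seas.

> $^\dagger$ This affords an independent check. For a ball of radius $L$ and a spherical Fermi surface, the argument of the logarithm is $4k_FL\mu^3$. The variance is then proportional to $\log(k_FL)+2\log2+1-\frac\gamma2-\frac32\Psi(\frac{d+1}2)$, which is exactly what was found in [8] by summing over angular momenta.

Finally, if two regular regions have disjoint closures, $\log L$ cancels from their mutual information. By (3), the mutual information divided by $L^{d-1}$ then has a limit. For two convex bodies,
$$I=\frac16\Big(\frac L{2\pi}\Big)^{d-1}\int_{\partial\Gamma}d\sigma(\xi)\int_{m^\perp}dy\;\log\frac{(l_0+l_1)(l_0+l_2)}{l_0\,(l_0+l_1+l_2)}+o(L^{d-1}).$$
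The inner integral runs over the lines $y+\mathbb Rm$ that meet both undilated bodies, $l_1$ and $l_2$ are the two chords, and $l_0$ is the gap between them. This proves, for the free gas, the prescription proposed in [9].

Our treatment has its limits. It gives no rate for the remainder in (3), and it asks more of the boundaries than the leading term alone requires. It also relies throughout on the fermions being free. The chord $\lambda_B$ comes from long modes near the Fermi surface, whereas $\lambda_\Gamma$ reaches across the whole sea, and so records the influence of the deep electrons discussed in [2]. One might guess that interactions would preserve the first and modify the second, but nothing above proves this.

&nbsp;

**References**

[1] The logarithmic violation was established in [3] and by M. M. Wolf, *Phys. Rev. Lett.* **96**: 010404 (2006). The trace formula behind (1) was conjectured by H. Widom in 1982 and proved by A. V. Sobolev, arXiv:1004.2576 and arXiv:1312.1835, whose method also involves a reduction to one dimension.

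An extension of that formula to sets of finite perimeter, due to Fournais, Larsen, Seiringer and Solovej, is described in [5]. Lower-order terms of $\operatorname{tr}(PQP)^2$ for unions of boxes are also computed in [5]. For the area term in strip geometries see J. Nespolo and E. Vicari, arXiv:1301.3693.

The digamma density in (5) goes back to D. Slepian, *J. Math. and Phys.* **44**: 99 (1965).

The product (2) is familiar in one dimension. See J. P. Keating and F. Mezzadri, *Commun. Math. Phys.* **252**: 543 (2004), and H. Casini and M. Huerta, *Class. Quantum Grav.* **26**: 185005 (2009). The map $T$ is adapted from the latter.

[2] A. Chandran, C. Laumann and R. D. Sorkin, "When is an area law not an area law?", arXiv:1511.02996.

[3] D. Gioev and I. Klich, "Entanglement entropy of fermions in any dimension and the Widom conjecture", *Phys. Rev. Lett.* **96**: 100503 (2006).

[4] H. Leschke, A. V. Sobolev and W. Spitzer, "Scaling of Rényi entanglement entropies of the free Fermi-gas ground state: a rigorous proof", *Phys. Rev. Lett.* **112**: 160403 (2014).

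[5] A. Kulikov and M. Dam Larsen, "Sharp estimates for eigenvalues of localization operators with applications to area laws", arXiv:2603.23832.

[6] P. Ma and D. Zheng, "Widom asymptotics for spatial compressions of Schrödinger spectral projections", arXiv:2610.29076.

[7] L. Bollmann, "An enhanced term in the Szegő-type asymptotics for the free massless Dirac operator", arXiv:2503.18622.

[8] N. R. Smith, P. Le Doussal, S. N. Majumdar and G. Schehr, "Counting statistics for noninteracting fermions in a $d$-dimensional potential", arXiv:2008.01045.

[9] B. Swingle, "Rényi entropy, mutual information, and fluctuation properties of Fermi liquids", arXiv:1007.4825. The spatial chord $\lambda_B$ appears here, for nonconvex regions as well as convex ones.

[10] C. Schütt and E. Werner, "The convex floating body", *Math. Scand.* **66**: 275 (1990).

[11] B.-Q. Jin and V. E. Korepin, "Quantum spin chain, Toeplitz determinants and the Fisher–Hartwig conjecture", *J. Stat. Phys.* **116**: 79 (2004).

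[12] S. Yu. Rotfel'd, "Remarks on the singular numbers of a sum of completely continuous operators", *Funct. Anal. Appl.* **1**: 252 (1967).

[13] M. Sh. Birman and M. Z. Solomyak, "Estimates of singular numbers of integral operators", *Russian Math. Surveys* **32**: 15 (1977). For bounds like (8b) and (9), see A. V. Sobolev, "On the Schatten–von Neumann properties of some pseudo-differential operators", *J. Funct. Anal.* **266**: 5886 (2014). The idea of using such bounds to pass from polynomials to entropies comes from [4].

[14] F. Kittaneh, "On Lipschitz functions of normal operators", *Proc. Amer. Math. Soc.* **94**: 416 (1985).

[15] E. Basor and H. Widom, "Toeplitz and Wiener–Hopf determinants with piecewise continuous symbols", *J. Funct. Anal.* **50**: 387 (1983). The form used here is also the one-interval case of Theorem 1.1 in C. Charlier, arXiv:1906.11079.
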